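\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\ol{\overline}
\def\ii{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\pVar}{pVar}

\title[Roots of bounded variation]{Roots of bounded variation for smooth polynomials:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

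\begin{abstract}
Parusi\'nski and Rainer proved that the roots of a monic complex polynomial of degree $n$ with sufficiently smooth coefficients on a bounded Lipschitz domain in $\R^m$ can be parameterized by special functions of bounded variation, with uniform bounds and with jumps along finitely many hypersurfaces. Their proof rests on resolution of singularities and on the Ghisi--Gobbino theorem for radicals. We give a short proof which uses neither, and which assumes nothing about the regularity of the roots beyond their classical H\"older continuity. Dyadic Taylor approximation shows that the unordered roots have finite length along segments, and a random ordering of the roots is Lipschitz on average. The proof also gives an explicit order of differentiability and a scale-invariant bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}

Consider a family of monic polynomials
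\begin{equation}\label{eq:P}
  P_{a(x)}(Z)=Z^n+\sum_{j=1}^n a_j(x)Z^{n-j},\qquad x\in\Om\subseteq\R^m,
\end{equation}
with complex coefficients. A map $\la=(\la_1,\dots,\la_n):\Om\to\C^n$ is a \emph{parameterization of the roots} if $P_{a(x)}(Z)=\prod_j(Z-\la_j(x))$ for every $x\in\Om$. The example $Z^2-x$, $x\in\C$, shows that there need not be a continuous one. The main theorem of Parusi\'nski and Rainer \cite[Theorem 1.1]{PR20} provides one of bounded variation. We reprove it in the following form.

\begin{theorem}\label{thm:main}
Let $n,m\ge2$ and $k:=\max\{n,m\}+1$. Let $\Om\subseteq\R^m$ be a bounded Lipschitz domain and $a\in C^{k-1,1}(\ol\Om,\C^n)$. The roots of \eqref{eq:P} have a parameterization $\la$ with the following properties.
\begin{enumerate}
\item $\la\in SBV(\Om,\C^n)$ and
\begin{equation}\label{eq:bound}
  \|\la\|_{BV(\Om)}\le C(n,m,\Om)\max_{1\le j\le n}\|a_j\|_{C^{k-1,1}(\ol\Om)}^{1/j}.
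\end{equation}
\item There are finitely many $C^{k-1}$-hypersurfaces $E_1,\dots,E_L$, each closed in an open subset of $\Om$, such that $\la$ is continuous at every point of $\Om\setminus\bigcup_\ell E_\ell$.
\item Every discontinuity of $\la$ is a jump. More precisely, if $x_0$ lies on exactly $r\ge1$ of the $E_\ell$, then these are coordinate hyperplanes in suitable $C^{k-1}$-coordinates at $x_0$, and $\la$ has a limit at $x_0$ from each of the $2^r$ orthants which they bound. The map $\la$ is continuous at $x_0$ if and only if these limits agree.
\end{enumerate}
\end{theorem}

The maximum in \eqref{eq:bound} is at most $\max\{1,\|a\|_{C^{k-1,1}}\}$. So \eqref{eq:bound} implies the bound $C\max\{1,\|a\|_{L^\infty}\}\max\{1,\|a\|_{C^{k-1,1}}\}$ of \cite{PR20}, where $k$ is not explicit. A scale-invariant bound and a lower order of differentiability are asked for in \cite[Section 1.4]{PR20}.

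\begin{remark}\label{rem:jump}
Item (3) spells out the assertion of \cite{PR20} that all discontinuities are jumps. For $r=1$ it describes an ordinary two-sided jump. The points with $r\ge2$ lie in finitely many submanifolds of codimension two, and there we claim one limit for each orthant, not two limits in all. The hypersurfaces constructed in \cite{PR20} may cross as well, and Example~\ref{ex:cross} shows that points with more than two limit values cannot be avoided.
\end{remark}

\subsection{Background}

For $m=1$ the roots can be chosen continuously. Their absolute continuity was proved for radicals by Ghisi and Gobbino \cite{GG13}, and in general by Parusi\'nski and Rainer \cite{PR16,PR18}; see also \cite{COP17}. For $m\ge2$ and quasianalytic coefficients, local $SBV$-parameterizations are due to Rainer \cite{Ra11}.

The only earlier proof known to us for finitely differentiable coefficients is that of \cite{PR20}; see also the survey \cite{PRsurvey}. It starts from the formulas of \cite{PR16}, which express the roots through radicals on a tower of blowings-up. The radicals are estimated by \cite{GG13} and the coarea formula, and the resulting local choices are cut and pasted.

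\subsection{Idea of the proof}

There are two independent steps.

\subsubsection{Length}
Replace a curve $a$ of coefficients by its Taylor polynomials of degree $n$ on $2^\nu$ equal intervals. This moves the roots by $O(2^{-\nu(1+1/n)})$. On each interval the difference between two successive approximations of the roots is algebraic of bounded degree, so its variation is controlled by its size. The total variation is therefore $O(\sum_\nu 2^{-\nu/n})$.

Such telescoping is the method of the inverse theorems of approximation theory, in particular of Dolzhenko's theorem on rational approximation \cite{Do62}. Combining Taylor approximation on a grid with degree bounds is an idea of Yomdin \cite{Yo83}. We pass between roots and real functions by Almgren's sorted projections \cite{Al00,DS11}.

\subsubsection{Ordering}
We split the roots into two groups across a wide gap and order each group by induction on the degree. The gap is selected with random thresholds. If the roots have diameter $\Delta$ and move by $\de$, the selection changes with probability $O(\de/\Delta)$, and a change costs $O(\Delta+\de)$. So the ordering is Lipschitz on average, and Fatou's lemma yields good thresholds.

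This way of averaging over discontinuous sections comes from the lifting theory of $BV$-maps; see D\'avila and Ignat \cite{DI03}, Merlet \cite{Me06}, and especially Ignat and Lamy \cite[Section 3]{IL17}. Induction by splitting is standard in the subject \cite{PRsurvey}, and placing the jumps on generic level sets is also the approach of \cite{PR20}.

\subsection{Structure of the paper}

The two steps occupy Sections~\ref{sec:length} and~\ref{sec:order}. They are combined in Section~\ref{sec:proof}, where we quote three standard results: Whitney's extension theorem, Sard's theorem, and the vanishing of the Cantor part on level sets. Appendix~\ref{sec:app} contains two complements which the proof does not use.

\subsection*{Notation}

We give $\C^n$ the maximum norm and identify it, by $a\mapsto P_a$, with the space $\cP_n$ of monic polynomials of degree $n$. Roots are counted with multiplicity. If $P,Q\in\cP_n$ have the roots $z_p$ and $w_p$, we set
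\[
  d(P,Q):=\min_{\pi\in S_n}\max_p|z_p-w_{\pi(p)}|.
\]
It is classical (see \cite{RS02}) that the roots of $P_a$ have modulus at most $2\max_j|a_j|^{1/j}$ and that
\begin{equation}\label{eq:holder}
  d(P_a,P_b)\le C(n,R)\,|a-b|^{1/n}\qquad\text{if } |a|,|b|\le R.
\end{equation}
Indeed, for $0\le s\le1$ every root $z$ of $(1-s)P_a+sP_b$ satisfies $|P_a(z)|\le C|a-b|$. So it lies in one of the $n$ closed disks of radius $(C|a-b|)^{1/n}$ centered at the roots of $P_a$, and the number of roots in each component of their union is independent of $s$.

For $\om\in\C$ with $|\om|=1$, let $u_1^\om(P)\le\dots\le u_n^\om(P)$ be the numbers $\Re(\om z_p)$ in increasing order. Sorting does not increase distances in the maximum norm, so
\begin{equation}\label{eq:sort}
  |u_j^\om(P)-u_j^\om(Q)|\le d(P,Q).
\end{equation}
The pointwise variation $\pVar(f,I)$ is the supremum of $\sum_i|f(s_i)-f(s_{i-1})|$ over all finite increasing sequences in the interval $I$. For $BV$-functions we follow \cite{AFP00}. Thus $\|f\|_{BV(\Om)}=\|f\|_{L^1(\Om)}+|Df|(\Om)$, and $f\in BV$ belongs to $SBV$ if the Cantor part $D^cf$ vanishes.

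\section{The length of a curve of roots}\label{sec:length}

\subsection{Polynomial coefficients}

\begin{lemma}\label{lem:alg}
Let $b,c:\R\to\C^n$ be polynomial maps of degree at most $n$, and let $f(s):=u_j^\om(P_{b(s)})-u_j^\om(P_{c(s)})$. For every bounded interval $I$,
\[
  \pVar(f,I)\le 2n^5\sup_I|f|.
\]
\end{lemma}

\begin{proof}
Let $z_p$ and $w_q$ be the roots of $P_{b(s)}$ and $P_{c(s)}$, and put
\[
  F(s,Y):=\prod_{p,q,p',q'=1}^n\Big(2Y-\om(z_p-w_q)-\ol\om(\ol z_{p'}-\ol w_{q'})\Big).
\]
Then $F(s,f(s))=0$. The product has degree $n^4$ and is symmetric in each of the four groups of variables $z,w,\ol z,\ol w$. Hence it is a polynomial of degree at most $n^4$ in $Y$ and the components of $b(s),c(s),\ol{b(s)},\ol{c(s)}$, and so it has degree at most $n^5$ in the real variable $s$.

If $y$ is not one of the finitely many roots of $F(0,\cdot)$, then $F(\cdot,y)\not\equiv0$, so $f$ takes the value $y$ at most $n^5$ times. As $f$ is continuous, the intermediate value theorem gives, for $s_0<s_1<\cdots$ in $I$,
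\begin{align*}
  \sum_i|f(s_i)-f(s_{i-1})|
  &=\int_\R\#\{i: y\text{ is strictly between } f(s_{i-1})\text{ and } f(s_i)\}\,dy\\
  &\le 2n^5\sup_I|f|.\qedhere
\end{align*}
\end{proof}

\subsection{Smooth coefficients}

\begin{proposition}\label{prop:length}
Let $a\in C^{n,1}([0,1],\C^n)$ be such that $|a|\le1$ and $a^{(n)}$ is $1$-Lipschitz. For every finite sequence $s_0<s_1<\cdots$ in $[0,1]$,
\[
  \sum_i d(P_{a(s_{i-1})},P_{a(s_i)})\le C(n).
\]
\end{proposition}

\begin{proof}
For $\nu\ge0$ partition $[0,1]$ into the $2^\nu$ dyadic intervals of length $2^{-\nu}$, all but the last open on the right. On each of them let $b^\nu$ be the Taylor polynomial of $a$ of degree $n$ at the left endpoint. Put $b^{-1}:=0$. Then $|a-b^\nu|\le2^{-\nu(n+1)}$ and $|b^\nu|\le2$ for all $\nu\ge-1$.

Fix $u=u_j^\om$ and set $f_\nu:=u(P_{b^\nu})-u(P_{b^{\nu-1}})$. By \eqref{eq:holder} and \eqref{eq:sort},
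\[
  u(P_a)=\sum_{\nu\ge0}f_\nu,\qquad \sup|f_\nu|\le C(n)\,2^{-\nu(1+1/n)}.
\]
Lemma~\ref{lem:alg} applies to $f_\nu$ on each of the $2^\nu$ intervals, and each passage from one interval to another adds at most $2\sup|f_\nu|$ to the variation. Therefore
\begin{equation}\label{eq:var}
  \pVar(u(P_a),[0,1])\le\sum_{\nu\ge0}2^\nu(2n^5+2)\sup|f_\nu|\le C(n)\sum_{\nu\ge0}2^{-\nu/n}<\infty.
\end{equation}

It remains to bound $d$ by finitely many of the functions $u_j^\om$. Let $N:=n^2+1$ and $\Theta:=\{e^{\pi\ii l/N}:0\le l<N\}$. Since $1/N\le\sin(\pi/2N)$, a given $\zeta\in\C$ satisfies $|\Re(\om\zeta)|<|\zeta|/N$ for at most one $\om\in\Theta$. So if $P,Q\in\cP_n$ have the roots $z_p$ and $w_q$, some $\om\in\Theta$ satisfies $|z_p-w_q|\le N|\Re(\om(z_p-w_q))|$ for all $n^2$ pairs $(p,q)$. Matching the roots in the order of increasing $\Re(\om\,\cdot)$, we get
\[
  d(P,Q)\le N\sum_{\om\in\Theta}\sum_{j=1}^n|u_j^\om(P)-u_j^\om(Q)|.
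\]
Together with \eqref{eq:var} this proves the proposition.
\end{proof}

\section{A random ordering of the roots}\label{sec:order}

\begin{proposition}\label{prop:order}
For every $n\ge1$ there are finitely many $C^\infty$-functions $h_\ell:V_\ell\to\R$, $1\le\ell\le L$, on open sets $V_\ell\subseteq\cP_n$, and a Borel map
\[
  [1,2]^L\times\cP_n\to\C^n,\qquad (t,P)\mapsto\si_t(P),
\]
such that $\si_t(P)$ is a list of the roots of $P$ and the following holds.
\begin{enumerate}
\item[(A)] For all $P,Q\in\cP_n$,
\[
  \int_{[1,2]^L}|\si_t(P)-\si_t(Q)|\,dt\le C(n)\,d(P,Q).
\]
\item[(B)] Fix $t$ and let $P_\nu\to P$. For each $\ell$ with $P\in V_\ell$ and $h_\ell(P)=t_\ell$, assume that either $h_\ell(P_\nu)\le t_\ell$ for all large $\nu$, or $h_\ell(P_\nu)>t_\ell$ for all large $\nu$. Then $\si_t(P_\nu)$ converges.
\end{enumerate}
\end{proposition}

We call $h_\ell$ a \emph{test} and $t_\ell$ its \emph{threshold}. The proof is by induction on $n$. For $n=1$ we take $L=0$, so that $[1,2]^L$ is a point of mass one, and there is nothing to prove. Let $n\ge2$.

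\subsection{Gaps}

A \emph{split} is a pair $\al=(\om,j)$ with $\om\in\{1,\ii\}$ and $1\le j<n$. Its \emph{gap} is
\[
  \ga_\al(P):=u_{j+1}^\om(P)-u_j^\om(P).
\]
Number the roots of $P$ by increasing $\Re(\om z_p)$. On the open set $U_\al:=\{\ga_\al>0\}$ the factors
\[
  P_\al^-:=\prod_{p\le j}(Z-z_p),\qquad P_\al^+:=\prod_{q>j}(Z-z_q)
\]
are well defined. They depend holomorphically on $P$, because the power sums of their roots are integrals of $Z^lP'/(2\pi\ii P)$ over locally fixed contours. If $\ga_\al(P)>2d(P,Q)$, then $Q\in U_\al$, and an optimal matching of the roots of $P$ and $Q$ respects the two groups. In particular,
\begin{equation}\label{eq:factors}
  d(P_\al^\pm,Q_\al^\pm)\le d(P,Q)\qquad\text{if }\ga_\al(P)>2d(P,Q).
\end{equation}

The gap is not smooth on $U_\al$, so we replace it by a harmonic sum.

\begin{lemma}\label{lem:gap}
There is a function $g_\al:\cP_n\to[0,\infty)$, of class $C^\infty$ on $U_\al$, such that
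\[
  n^{-4}\ga_\al\le g_\al\le\ga_\al,\qquad |g_\al(P)-g_\al(Q)|\le2n^4d(P,Q).
\]
\end{lemma}

\begin{proof}
We drop the index $\al$. Put $g:=0$ outside $U$. On $U$ put $1/g:=\sum1/\xi$, where $\xi$ runs through the family of at most $n^4$ numbers
\[
  \xi=\tfrac12\big(\om(z_q-z_p)+\ol\om(\ol z_{q'}-\ol z_{p'})\big),\qquad p,p'\le j<q,q'.
\]
This family is invariant under conjugation, all its members satisfy $\Re\xi\ge\ga$, and one of them equals $\ga$. So the sum is real and lies between $1/\ga$ and $n^4/\ga$. Written over the common denominator $\prod\xi\ne0$, its numerator and denominator are symmetric in each of the groups $(z_p)$, $(z_q)$, $(\ol z_{p'})$, $(\ol z_{q'})$. Hence they are polynomials in the coefficients of $P^\pm$ and their conjugates, and $g$ is smooth on $U$.

Let $\de:=d(P,Q)$. If $\ga(P),\ga(Q)\le2\de$, then $|g(P)-g(Q)|\le2\de$. Otherwise an optimal matching respects the two groups, so it pairs the numbers $\xi$ of $P$ with the numbers $\xi'$ of $Q$ in such a way that $|\xi-\xi'|\le2\de$. Since $g(P)\le|\xi|$ and $g(Q)\le|\xi'|$,
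\[
  |g(P)-g(Q)|\le g(P)g(Q)\sum\frac{|\xi-\xi'|}{|\xi|\,|\xi'|}\le2n^4\de.\qedhere
\]
\end{proof}

Put $G:=\max_\al g_\al$. The gaps add up to the width plus the height of the set of roots, so
\begin{equation}\label{eq:diam}
  \max_{p,q}|z_p-z_q|\le\sum_\al\ga_\al(P)\le2n^5G(P).
\end{equation}

\subsection{The ordering}

The tests in degree $n$ are the following, each with a threshold of its own.
\begin{itemize}
\item For every ordered pair of splits $\al\ne\be$, the function $g_\be/g_\al$ on $U_\al\cap U_\be$. Its threshold is denoted by $t_{\al\be}$.
\item For every split $\al$, each sign $\pm$, and every test $h:V\to\R$ in the degree of $P_\al^\pm$, the function $P\mapsto h(P_\al^\pm)$ on $\{P\in U_\al:P_\al^\pm\in V\}$. For fixed $\al$ and sign, their thresholds form a vector $t_\al^\pm$.
\end{itemize}

If $G(P)=0$, all roots coincide by \eqref{eq:diam}, and there is only one choice for $\si_t(P)$. If $G(P)>0$, call a split $\al$ \emph{admissible} for $P$ if
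\begin{equation}\label{eq:adm}
  g_\be(P)\le t_{\al\be}\,g_\al(P)\qquad\text{for all }\be\ne\al.
\end{equation}
A split which maximizes $g_\al(P)$ is admissible. Every admissible split satisfies $g_\al(P)\ge G(P)/2$, and hence $P\in U_\al$. \emph{Select} the first admissible split $\al$ in a fixed enumeration of the splits, and define
\[
  \si_t(P):=\big(\si_{t_\al^-}(P_\al^-),\,\si_{t_\al^+}(P_\al^+)\big).
\]
This is a list of the roots of $P$ and a Borel function of $(t,P)$.

\subsection{Proof of (A)}

Write $\de:=d(P,Q)$ and $G:=G(P)$. By \eqref{eq:diam},
\begin{equation}\label{eq:crude}
  |\si_t(P)-\si_t(Q)|\le2n^5G+\de\qquad\text{for all }t.
\end{equation}
This proves (A) if $G\le16n^4\de$. Assume that $G>16n^4\de$. By Lemma~\ref{lem:gap}, $|g_\al(P)-g_\al(Q)|<G/8$ for all $\al$. So $G(Q)>7G/8$, and every split which is admissible for $P$ or for $Q$ belongs to
\[
  A:=\{\al: g_\al(P)\ge G/4\text{ and } g_\al(Q)\ge G/4\}.
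\]

Suppose that different splits are selected for $P$ and $Q$. Then some $\al\in A$ is admissible for exactly one of the two. So, for some $\be\neq\al$, the threshold $t_{\al\be}$ lies between $g_\be(P)/g_\al(P)$ and $g_\be(Q)/g_\al(Q)$. By Lemma~\ref{lem:gap} these quotients differ by at most $40n^4\de/G$. The set of such $t$ thus has measure at most $C(n)\de/G$, and by \eqref{eq:crude} it contributes at most $C(n)\de$ to the integral.

For the other $t$, the same split $\al\in A$ is selected for $P$ and $Q$. They contribute at most
\[
  \sum_{\al\in A}\sum_\pm\int\big|\si_{t_\al^\pm}(P_\al^\pm)-\si_{t_\al^\pm}(Q_\al^\pm)\big|\,dt_\al^\pm .
\]
Since $\ga_\al(P)\ge G/4>2\de$ for $\al\in A$, this is at most $C(n)\de$, by the induction hypothesis and \eqref{eq:factors}.

\subsection{Proof of (B)}

If $G(P)=0$, then $P=(Z-z)^n$ and $\si_t(P_\nu)\to(z,\dots,z)$. Let $G(P)>0$, and note that the $g_\al$ are continuous. A split $\al$ with $g_\al(P)=0$ is not admissible for $P_\nu$ when $\nu$ is large. If $g_\al(P)>0$, then each of the inequalities \eqref{eq:adm} for $P_\nu$ is eventually true or eventually false. This follows from continuity if $g_\be(P)\ne t_{\al\be}\,g_\al(P)$. In the case of equality we have $P\in U_\al\cap U_\be$, and it is the assumption on the test $g_\be/g_\al$.

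Hence one and the same split $\al$ is selected for all large $\nu$, and $P\in U_\al$. The sequences $(P_\nu)_\al^\pm\to P_\al^\pm$ satisfy the assumption of (B) with the thresholds $t_\al^\pm$. By induction, $\si_t(P_\nu)$ converges. This completes the proof of Proposition~\ref{prop:order}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Normalization}

After a translation and a dilation, which only affect the constant in \eqref{eq:bound}, we have $\Om\subseteq W:=(0,1)^m$. Let $M$ be the maximum in \eqref{eq:bound}; we may assume that $M>0$. By Whitney's extension theorem for Lipschitz domains (see \cite[Chapter VI]{St70}), each $a_j$ extends to $\R^m$ with
\[
  \|a_j\|_{C^{k-1,1}(\R^m)}\le K\|a_j\|_{C^{k-1,1}(\ol\Om)}\le(KM)^j,\qquad K=K(k,m,\Om)\ge1.
\]
Dividing each $a_j$ by $(KM)^j$ divides the roots by $KM$. So we may assume that $\|a_j\|_{C^{k-1,1}(\R^m)}\le1$ for all $j$, and it suffices to bound $\|\la\|_{BV(\Om)}$ by $C(n,m)$.

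Put $\la^t(x):=\si_t(P_{a(x)})$. For each $t\in[1,2]^L$ this is a parameterization of the roots on $\R^m$, and $|\la^t|\le2$.

\subsection{Choice of the thresholds}\label{ssec:choice}

Since $k\ge n+1$, Proposition~\ref{prop:length} applies to $a$ on every unit segment parallel to a coordinate vector $e_i$. For an integer $N\ge1$, apply it to the points $x+le_i/N$, $0\le l\le N$, and integrate over $\{x\in W:x_i<1/N\}$. This gives
\[
  \int_W d(P_{a(x+e_i/N)},P_{a(x)})\,dx\le\frac{C(n)}N .
\]
By (A), Fubini's theorem and Fatou's lemma, the function
\[
  v(t):=\liminf_{N\to\infty}\sum_{i=1}^m N\int_W|\la^t(x+e_i/N)-\la^t(x)|\,dx
\]
has integral at most $C_0=C_0(n,m)$ over $[1,2]^L$. So $v(t)\le2C_0$ on a set of measure at least $1/2$. For these $t$ and all $\varphi\in C_c^\infty(W)$,
\[
  \Big|\int\la^t\,\partial_i\varphi\,dx\Big|
  =\lim_{N\to\infty}\Big|N\int\big(\la^t(x+e_i/N)-\la^t(x)\big)\varphi(x)\,dx\Big|
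  \le2C_0\|\varphi\|_{L^\infty}.
\]
Thus $\la^t\in BV(W,\C^n)$ and $\|\la^t\|_{BV(W)}\le C(n,m)$.

The functions $H_\ell(x):=h_\ell(P_{a(x)})$ are of class $C^{k-1}$ on the open sets $\Om_\ell:=\{x\in\Om:P_{a(x)}\in V_\ell\}$, and $k-1\ge m$. By Sard's theorem \cite{Sa42}, the critical values of a $C^m$-map from an open subset of $\R^m$ to $\R^r$, $r\ge1$, form a null set. So almost every $t$ has the following property: for each nonempty $J\subseteq\{1,\dots,L\}$, the point $(t_\ell)_{\ell\in J}$ is a regular value of $(H_\ell)_{\ell\in J}$ on $\bigcap_{\ell\in J}\Om_\ell$. Fix such a $t$ with $v(t)\le2C_0$, and set
\[
  \la:=\la^t|_\Om,\qquad E_\ell:=\{x\in\Om_\ell:H_\ell(x)=t_\ell\}.
\]
Then \eqref{eq:bound} holds, and $E_\ell$ is a closed, possibly empty, $C^{k-1}$-hypersurface of $\Om_\ell$.

\subsection{The discontinuities}

Let $x_0\in\Om$ and $J:=\{\ell:x_0\in E_\ell\}$. By the choice of $t$, the functions $y_\ell:=H_\ell-t_\ell$, $\ell\in J$, are part of a $C^{k-1}$-coordinate system at $x_0$. Prescribing either $y_\ell\le0$ or $y_\ell>0$ for each $\ell\in J$ partitions a neighborhood of $x_0$ into $2^{|J|}$ orthants.

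By (B), $\la(x_\nu)$ converges whenever $x_\nu\to x_0$ within one orthant. Interlacing two sequences shows that the limit depends only on the orthant. For the orthant containing $x_0$ it is $\la(x_0)$. This proves (3) and, for $J=\emptyset$, also (2).

\subsection{The Cantor part}

For $f\in BV$, let $\tilde f$ denote the approximate limit of $f$, which is defined outside the approximate discontinuity set $S_f$. The measure $|D^cf|$ vanishes on $S_f$ by definition, and it vanishes on $\tilde f^{-1}(0)$ by \cite[Proposition 3.92]{AFP00}.

A root of $P_{a(x)}$ of multiplicity $\mu$ is a simple root of $\partial_Z^{\mu-1}P_{a(x)}$. For each $\mu$, the set of all $(x,z)\in\Om\times\C$ such that $z$ is a simple root of $\partial_Z^{\mu-1}P_{a(x)}$ is locally a $C^1$-graph, by the implicit function theorem. So $\{(x,z)\in\Om\times\C:P_{a(x)}(z)=0\}$ is covered by the graphs of countably many functions $\rho\in C^1(\ol B)$, taken over open balls $B\subseteq\Om$.

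Let $f$ be a component of $\la$ and $x\in\Om\setminus S_f$. Then $\tilde f(x)$ is the limit of $f(x_\nu)$ for some sequence $x_\nu\to x$, so it is a root of $P_{a(x)}$. Therefore $\Om\setminus S_f$ is covered by the countably many sets $\{x\in B\setminus S_f:\tilde f(x)=\rho(x)\}$. On each of them $|D^cf|=|D^c(f-\rho)|$ vanishes. Hence $D^c\la=0$, and Theorem~\ref{thm:main} is proved.\qed

\appendix

\section{Two complements}\label{sec:app}

\subsection{Crossings due to monodromy}

The next example justifies Remark~\ref{rem:jump}. The use of cup products in this context goes back to Smale \cite{Sm87}.

\begin{example}\label{ex:cross}
Let $\Om\subseteq\C^2$ be an open ball containing the torus $T:=\{|x_1|=|x_2|=1\}$, and let $\la$ be any parameterization of the roots of
\[
  (Z^3-x_1)\big((Z-3)^3-x_2\big).
\]
Then $\la$, and even its restriction to any dense subset of $\Om$, has at least three limit values at some point of $T$.
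\end{example}

\begin{proof}
Near $T$ the six roots are distinct, so their orderings form a finite covering. The sets $X_x\ne\emptyset$ of limit values at the points $x\in T$ form a closed subset of this covering. In a local trivialization we thus have $X_{x'}\subseteq X_x$ for $x'$ near $x$. Suppose that $\#X_x\le2$ on $T$. Then $K:=\{x\in T:\#X_x=2\}$ is closed, and $X_x$ is locally constant both on $K$ and on $T\setminus K$.

On $T\setminus K$ we obtain a continuous cube root of $x_1$. For $x\in K$, take from each of the two orderings in $X_x$ the first entry $z$ with $(z-3)^3=x_2$, and call these entries $z'$ and $z''$. Then $x_2/((z'-3)(z''-3))$ is a continuous cube root of $x_2$ on $K$, and it extends to a neighborhood of $K$. So the two standard generators of $H^1(T;\Z/3)$ vanish, respectively, on two open sets which cover $T$. Their cup product is then zero, a contradiction.
\end{proof}

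\subsection{One derivative less}

Theorem~\ref{thm:main} also holds with $k=\max\{n,m\}$, if one is willing to quote two deeper results.

The inequality $k\ge n+1$ served only to apply Proposition~\ref{prop:length}. On an interval the roots have a continuous parameterization \cite[Chapter II, Theorem 5.2]{Ka76}. By \cite[Theorem 1]{PR18}, each continuous root of $P_a$ on $[0,1]$ has variation at most $C(n)\max_j\|a_j\|_{C^{n-1,1}}^{1/j}$. This replaces Proposition~\ref{prop:length} when $k\ge n$.

The inequality $k\ge m+1$ served only to apply Sard's theorem. By \cite{Ba93}, that theorem holds for $C^{m-r,1}$-maps from $\R^m$ to $\R^r$ if $r<m$, while $C^1$ suffices if $r\ge m$. So $k\ge m$ is enough.

\end{document}
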